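\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\iprod}[1]{\langle#1\rangle}
\newcommand{\fl}[1]{\lfloor#1\rfloor}

\title[Homogenization of fractional Fokker--Planck equations]{Homogenization of time-fractional Fokker--Planck equations with general forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-time behaviour of the time-fractional Fokker--Planck equation of order $0<\alpha<1$ when the diffusivity and the force are bounded, measurable, periodic or stationary random functions of space and time. The force need not be small, a gradient or divergence free, and no decorrelation in space is required. If the coefficients mix in time at the rate $r^{-\gamma}$ with $\gamma>\alpha$, then the solution approaches, almost surely, in $L_1$ and at an algebraic rate, a deterministic profile governed by an equation with constant coefficients. This conclusion fails for $\gamma=\alpha$, and also for the classical equation $\alpha=1$. The proof treats the long trapping periods of a subdiffusing particle as approximate regenerations and renormalizes in their length.

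\medskip\noindent
\emph{MSC 2020}: Primary 35R11; Secondary 35B27, 35Q84, 60K37, 60K50.

\smallskip\noindent
\emph{Key Words and Phrases}: Subdiffusion, time-dependent forcing, stochastic homogenization, local limit theorem, stable subordinator.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour as $t\to\infty$ of the solution to the time-fractional problem
\begin{equation}\label{eq:FP}
\partial_tu-\nabla\cdot\bigl(\kappa\nabla\partial_t^{1-\alpha}u-F\,\partial_t^{1-\alpha}u\bigr)=0,\qquad u(\cdot,0)=u_0,
\end{equation}
for $x\in\R^d$ and $t>0$, where $d\ge1$ and $0<\alpha<1$. Here $\partial_t^{1-\alpha}=\partial_t\FI^\alpha$ is the Riemann--Liouville derivative, with
\[
\FI^\alpha v(t)=\int_0^t\omega_\alpha(t-t')v(t')\,dt',\qquad\omega_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha),
\]
and $\omega_\alpha=0$ on $(-\infty,0]$. The symmetric matrix $\kappa$ and the force $F$ are measurable functions of $(x,t)\in\R^d\times\R$ such that, for a constant $\Lambda\ge1$,
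\begin{equation}\label{eq:ell}
\Lambda^{-1}I\le\kappa\le\Lambda I\quad\text{and}\quad|F|\le\Lambda.
\end{equation}

The pair $\ba=(\kappa,F)$ may be random. We regard it as a random element of $L_{1,\mathrm{loc}}$ and assume that
\begin{equation}\label{eq:stat}
\text{the law of $\ba$ is invariant under translations by $\Z^d\times\Z$.}
\end{equation}
Let $\cF_t$ and $\mathcal G_R$ be the $\sigma$-fields generated by the restrictions of $\ba$ to $\R^d\times(-\infty,t]$ and to $\{|x|\le R\}\times[0,\infty)$, respectively, and put
\[
\beta(r,R)=\E\sup_{E\in\mathcal G_R}\bigl|\Prob(E\mid\cF_{-r})-\Prob(E)\bigr|.
\]
Our only other assumption is that, for some $\sigma\ge0$,
\begin{equation}\label{eq:mix}
\beta(r,R)\le CR^\sigma r^{-\gamma}\quad\text{for $r,R\ge1$,}\qquad\text{where }\gamma>\alpha(1+2000\,d\sigma).
\end{equation}
When $\sigma=0$ the condition is just $\gamma>\alpha$; the numerical constant has not been optimized. The following situations are covered:
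\begin{itemize}
\item deterministic coefficients that are periodic in $x$ and $t$, for which $\beta=0$;
\item stationary coefficients with a finite range of dependence in time and arbitrary dependence in space;
\item randomly driven ratchets $F=\xi(t)f(x)$, with $f$ periodic and $\xi$ a stationary process that is $\beta$-mixing at a rate $r^{-\gamma}$, $\gamma>\alpha$;
\item coefficients driven in each unit cell by independent copies of an exponentially mixing Markov process, for which $\beta\le\min(1,CR^de^{-cr})$.
\end{itemize}

We prove that there exist a constant vector $\bar F$, a constant positive-definite matrix $\bar\kappa$, a deterministic periodic function $\Phi(x)$ of mean one and an exponent $\delta>0$ such that
\begin{equation}\label{eq:main}
\E\,\sup_{t\ge1}\,t^\delta\,\|u(t)-\Phi\bar u(t)\|_{L_1(\R^d)}\le C\|u_0\|_{L_1(\R^d)},
\end{equation}
where $\bar u$ solves
\begin{equation}\label{eq:hom}
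\partial_t\bar u-\nabla\cdot\bigl(\bar\kappa\nabla\partial_t^{1-\alpha}\bar u-\bar F\,\partial_t^{1-\alpha}\bar u\bigr)=0,\qquad\bar u(\cdot,0)=u_0.
\end{equation}
If the law of $\ba$ is invariant under all spatial translations, then $\Phi\equiv1$. In that case the density itself converges strongly, with no corrector, and it retains no trace of the particular realization of the force.

For a simple example, take $d=1$, $\kappa=1$ and $F=A\cos2\pi t$. The moments of $u$ then satisfy a closed system of equations. Calculations of Sokolov and Klafter~\cite{SK} and of Heinsalu, Patriarca, Goychuk and H\"anggi~\cite{H07,H09} show that the oscillation of the first moment dies out, while the second moment grows as for free subdiffusion with the larger diffusivity $1+\frac12A^2(2\pi)^{-\alpha}\cos(\pi\alpha/2)$. For a rectangular force with non-zero mean, Heinsalu et al.~\cite{H09} found that the ratio of the variance to the squared mean tends to a limit depending only on $\alpha$, and they argued that the same should be true for other kinds of driving. The moment equations do not close once $F$ depends on $x$, and they do not determine the shape of $u$. We obtain the predicted limit from \eqref{eq:main}, for all coefficients in our class with $\bar F\ne0$.

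Equation \eqref{eq:FP} was derived from a continuous-time random walk by Henry, Langlands and Straka~\cite{HLS}. Its well-posedness on bounded domains was established by McLean, Mustapha, Ali and Knio~\cite{MMAK}, who also allow further advection and reaction terms, and by Le, McLean and Stynes~\cite{LMS}. The estimates in~\cite{MMAK} come from a Gronwall inequality and deteriorate as the time interval grows. Homogenization of time-fractional diffusion equations with spatially periodic coefficients was studied by Hu and Li~\cite{HL} and by Kawamoto, Machida and Yamamoto~\cite{KMY}. We know of no earlier homogenization theorem for \eqref{eq:FP} with a force that oscillates in both space and time, even periodically.

For $\alpha=1$ the corresponding subject is motion in a dynamic random environment. With a general drift, central limit theorems averaged over the environment are known under uniform mixing conditions~\cite{BV,RV}, and theorems for a fixed environment are known under stronger conditions that include mixing in space~\cite{DKL}. An estimate like \eqref{eq:main} is false when $\alpha=1$, for two reasons. A force that is correlated in space can produce a random translation in the limit~\cite{Fe}. A compressible force can multiply the Gaussian density by a persistent random factor, as Dunlap and Gu~\cite{DG} showed for forces that are white in time. Subdiffusion removes both effects.

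The proof starts from a representation of $u$ as an average of solutions to classical parabolic equations, whose coefficients are read along the path of a stable subordinator. Representations of this kind are known; see Nane and Ni~\cite{NN} and Kolokoltsov~\cite{Ko}. The particle ignores the coefficients while it is trapped, and trapping periods occur on every scale. They therefore give approximate regenerations on every scale, and we construct $\bar F$ and $\bar\kappa$ by comparing consecutive scales. We also adapt four devices from the theory of random walks in random environments: environment-free steps (Comets and Zeitouni~\cite{CZ}), variance bounds by means of two walkers (Bolthausen and Sznitman~\cite{BS}), a descent through decreasing scales (Berger, Cohen and Rosenthal~\cite{BCR}), and martingales in the time filtration of the environment (Rassoul-Agha and Sepp\"al\"ainen~\cite{RS}).

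Section~\ref{sec:prelim} contains the representation formula. In Section~\ref{sec:sampled} we pass to a Markov chain and define the effective coefficients, and in Section~\ref{sec:local} we prove a local limit theorem for this chain. Section~\ref{sec:limit} establishes \eqref{eq:main} (Theorem~\ref{thm:main}), the law for the moments (Theorem~\ref{thm:moments}) and the sharpness of the condition $\gamma>\alpha$ (Theorem~\ref{thm:sharp}).

\section{Preliminaries and notations}\label{sec:prelim}

We write $\|\cdot\|$ and $\iprod{\cdot,\cdot}$ for the norm and inner product of $L_2(\R^d)$, and $\|\cdot\|_1$ for the $L_1$ norm of a function or the total variation of a measure. Two laws are \emph{$\epsilon$-close} if their difference has total variation at most $\epsilon$. The symbols $\sP$ and $\sE$ refer to probabilities and expectations with $\ba$ held fixed, whereas $\Prob$ and $\E$ also average over $\ba$. We put $[Y]_p=(\E|Y|^p)^{1/p}$, and take integer parts of vectors componentwise. The generic constants $C$ (large) and $c$ (small and positive) depend only on $d$, $\alpha$, $\Lambda$ and the constants in~\eqref{eq:mix}.

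Let $(S_s)_{s\ge0}$ be a stable subordinator, independent of $\ba$, with $\sE e^{-\lambda S_s}=e^{-s\lambda^\alpha}$, and let $\Theta_t=\inf\{s:S_s>t\}$. We use the following standard facts~\cite{Be,MS}. The variable $S_s$ has the law of $s^{1/\alpha}S_1$. The density $\psi$ of $S_1$ is bounded, continuous and positive on $(0,\infty)$, and $t^{1+\alpha}\psi(t)$ has a positive limit at infinity. The L\'evy measure has tail $\omega_{1-\alpha}$, and each level $t>0$ is almost surely crossed by a jump. Finally,
\begin{equation}\label{eq:stable}
\int_0^\infty\sP(S_s\in dt)\,ds=\omega_\alpha(t)\,dt,\qquad
\sE\min(1,S_s/t)\le Cst^{-\alpha},\qquad
\sE\Theta_t^k=\frac{k!\,t^{k\alpha}}{\Gamma(1+k\alpha)}.
\end{equation}
In particular, $\Theta_t$ has all exponential moments.

\begin{lemma}\label{lem:kernel}
Let $\kappa(x,s)$ and $F(x,s)$ satisfy \eqref{eq:ell}, and let $\mathsf p_s(x,\cdot)$ be the fundamental solution of $\partial_s\rho=\nabla\cdot(\kappa\nabla\rho-F\rho)$ with pole at $(x,0)$. Then $\mathsf p_s(x,\cdot)$ is a probability density, and
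\begin{equation}\label{eq:Aronson}
C^{-1}s^{-d/2}e^{-C|x-y|^2/s}\le\mathsf p_s(x,y)\le Cs^{-d/2}e^{-|x-y|^2/(Cs)}\quad\text{for $0<s\le2$.}
\end{equation}
If $\mathsf p'$ belongs to a second such pair, which agrees with the first on the ball of radius $R\ge1$ about $x$, then $\|\mathsf p_1(x,\cdot)-\mathsf p_1'(x,\cdot)\|_1\le Ce^{-R^2/C}$.
\end{lemma}
\begin{proof}
The first assertions are due to Aronson~\cite{Ar}. For the last one, solve both equations with the same smooth probability density, concentrated near $x$, as initial data. In the ball, the difference solves the first equation, vanishes at $s=0$, and is bounded by $Ce^{-R^2/C}$ on the lateral boundary for $s\le1$. By \eqref{eq:Aronson}, the solution of the first equation with initial value $1$ lies between $C^{-1}$ and $C$. Comparison with a multiple of this solution bounds the difference by $Ce^{-R^2/C}$ throughout the ball. Outside the ball use \eqref{eq:Aronson}, and then let the initial data tend to~$\delta_x$.
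\end{proof}

We use the time-integrated formulation of~\cite{MMAK}. A \emph{weak solution} of \eqref{eq:FP} is a function $u=\FI^{1-\alpha}w$ such that $\int_0^Tt^{1-\alpha}\|w(t)\|_{H^1}^2\,dt<\infty$ for every $T$, and
\begin{equation}\label{eq:weak}
\iprod{u(t),v}+\int_0^t\iprod{\kappa\nabla w-Fw,\nabla v}\,dt'=\iprod{u_0,v}
\end{equation}
for $v\in H^1(\R^d)$ and almost every $t>0$. Thus $w=\partial_t^{1-\alpha}u$. For each path of $S$, let $\rho_s$ solve the parabolic problem
\begin{equation}\label{eq:rho}
\partial_s\rho=\nabla\cdot\bigl(\kappa(\cdot,S_s)\nabla\rho-F(\cdot,S_s)\rho\bigr),\qquad\rho_0=u_0.
\end{equation}

\begin{lemma}\label{lem:rep}
If \eqref{eq:ell} holds and $u_0\in L_1\cap L_2$, then \eqref{eq:FP} has exactly one weak solution, namely
\begin{equation}\label{eq:rep}
u(t)=\sE\rho_{\Theta_t}=\int_0^\infty\sE\bigl[\omega_{1-\alpha}(t-S_s)\rho_s\bigr]\,ds.
\end{equation}
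Moreover, $\|u(t')-u(t)\|_1\le C\|u_0\|_1\bigl((t'-t)/t\bigr)^{1-\alpha}$ for $0<t<t'$.
\end{lemma}
\begin{proof}
We have $\|\rho_s\|_1\le\|u_0\|_1$ and $\|\rho_s\|^2+\int_0^s\|\rho\|_{H^1}^2\le Ce^{Cs}\|u_0\|^2$. Define $w$ by
\[
\int_0^\infty\phi(t)w(t)\,dt=\sE\int_0^\infty\phi(S_s)\rho_s\,ds\quad\text{for test functions $\phi$.}
\]
By \eqref{eq:stable}, $w(t)/\omega_\alpha(t)$ is the conditional mean of $\rho_s$ given $S_s=t$, under the measure $\sP\otimes ds$. Jensen's inequality gives $\|w(t)\|_1\le\omega_\alpha(t)\|u_0\|_1$ and
\[
\int_0^T\frac{\|w\|_{H^1}^2}{\omega_\alpha}\,dt\le\sE\int_0^{\Theta_T}\|\rho_s\|_{H^1}^2\,ds<\infty.
\]
Since $\rho_{\Theta_t}=\sum_s\rho_s1\{S_{s-}\le t<S_s\}$ and $\rho$ is continuous and adapted, the compensation formula shows that the two expressions in \eqref{eq:rep} agree. The second one equals $\FI^{1-\alpha}w(t)$. Integrating \eqref{eq:rho} over $0<s<\Theta_t$ and taking the expectation yields \eqref{eq:weak}. Since $\FI^{1-\alpha}\omega_\alpha=1$, the bound for $\|w\|_1$ gives
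\[
\|u(t')-u(t)\|_1\le2\|u_0\|_1\int_t^{t'}\omega_{1-\alpha}(t'-t'')\,\omega_\alpha(t'')\,dt'',
\]
and the continuity estimate follows.

For uniqueness let $u_0=0$, and write $\mathcal D=\partial_t\FI^{1-\alpha}$, $h=\omega_\alpha$ and $f=\nabla\cdot(\kappa\nabla w-Fw)$, so that $\mathcal Dw=f$. Extend $w$ and $f$ by zero to $t<0$, and mollify in time with kernels supported in $(1/n,2/n)$. Then $\mathcal Dw_n=f_n$. Because $|t|^{1-\alpha}$ is a Muckenhoupt $A_2$ weight, $w_n\to w$ and $f_n\to f$ in $L_2\bigl((0,T),dt/h\bigr)$, with values in $H^1$ and $H^{-1}$ respectively. Put $y=w_n/h$. The formula
\[
\mathcal D\phi(t)=\omega_{1-\alpha}(t)\phi(t)+\int_0^t|\omega_{1-\alpha}'(t-t')|\bigl(\phi(t)-\phi(t')\bigr)\,dt'
\]
gives the following weighted form of a familiar identity (compare~\cite{Za}):
\[
2\iprod{y,\mathcal D(hy)}-\mathcal D(h\|y\|^2)-\|y\|^2\mathcal Dh
=\int_0^t|\omega_{1-\alpha}'(t-t')|\,h(t')\|y(t)-y(t')\|^2\,dt'\ge0.
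\]
Here $\mathcal Dh=0$. Integrating in time and letting $n\to\infty$, we find that $\mathsf q=\|w\|^2/h$ satisfies
\[
\FI^{1-\alpha}\mathsf q\le2\FI^1\bigl(\iprod{f,w}/h\bigr)\le C\FI^1\mathsf q.
\]
Hence $\FI^1\mathsf q\le C\FI^\alpha\FI^1\mathsf q$, and iteration shows that $\mathsf q=0$.
\end{proof}

\section{The sampled equation}\label{sec:sampled}

Sampling \eqref{eq:rho} at integer values of $s$ produces a Markov chain on $\R^{d+1}$. For $z=(x,t)$ and $z'=(x',t')$ with $t'>t$, put
\[
Q(z,z')=\psi(t'-t)\,q(z,z'),
\]
where $q(z,z')$ is the mean of $\mathsf p_1(x,x')$ for the coefficients $\ba(\cdot,t+S_s)$, $0\le s\le1$, conditional on $S_1=t'-t$. The kernel $q$ depends only on the coefficients in the time interval $[t,t']$, and it inherits the conclusions of Lemma~\ref{lem:kernel} with $s=1$. A \emph{walker} is a Markov chain $Z_k=(X_k,S_k)$ with transition density $Q$. Its time component is the subordinator, started from $S_0$ and observed at integer times. The walker is \emph{fresh} if $Z_0$ is uniform on $[0,1)^{d+1}$ and independent of $\ba$.

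We first separate a part of $Q$ that does not involve the coefficients. Put $r_\ell=\lceil2^{\ell/\alpha}\rceil+1$ and
\[
Q_0(z,z')=p_0\sum_{\ell\ge1}\frac{2^{-\ell}}{2^dr_\ell}\,1\bigl\{r_\ell\le\fl{t'}-\fl t<2r_\ell\bigr\}\,1\bigl\{\fl{x'}-\fl x\in\{0,1\}^d\bigr\}.
\]
The tail of $\psi$ and the lower bound in \eqref{eq:Aronson} allow us to fix $p_0>0$ so that $Q_0\le Q/2$ for all coefficients satisfying \eqref{eq:ell}. We may therefore construct the walker from independent \emph{levels} $\ell_k$, with $\Prob(\ell_k=\ell)=p_02^{-\ell}$ for $\ell\ge1$ and $\Prob(\ell_k=0)=1-p_0$. If $\ell_k=\ell\ge1$, then
\begin{equation}\label{eq:blind}
X_k=\fl{X_{k-1}}+\eta_k+U_k,\qquad S_k=\fl{S_{k-1}}+J_k+U_k',
\end{equation}
where $\eta_k$, $J_k$ and $(U_k,U_k')$ are independent and uniform on $\{0,1\}^d$, $\{r_\ell,\dots,2r_\ell-1\}$ and $[0,1)^{d+1}$, respectively. If $\ell_k=0$, the step has density $(Q-Q_0)/(1-p_0)$.

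The \emph{clock} $(S_k,\ell_k)_k$ is a Markov chain independent of $\ba$, and its transitions commute with integer translations in time. Given the clock and $\ba$, a step of level zero has a spatial density bounded by $2q$. The change in this density under a change of coefficients is at most twice the change in $q$. In particular, all steps $X_k-X_{k-1}$ have uniformly Gaussian conditional tails. We realize each step of level zero as a function of $X_{k-1}$, the clock, the coefficients in $[S_{k-1},S_k]$ and an independent \emph{auxiliary variable}. For a step of positive level the auxiliary variables are $\eta_k$ and $U_k$.

Step $k$ is a \emph{$j$-gap} if $\ell_k\ge j\ge1$. This happens with probability $\lambda_j=p_02^{1-j}$, and it implies that $S_{k-1}\le\fl{S_k}-2^{j/\alpha}$. The next lemma says that a walker starts almost afresh after a gap. It applies to one walker started in $[0,1)^{d+1}$, and also to two such walkers that coincide up to some step and afterwards move independently in the same coefficients. Put
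\[
\mu_0=\gamma/\alpha-2000\,d\sigma>1.
\]

\begin{lemma}\label{lem:decouple}
Let $2^j\le n\le2^{1000dj}$ and condition on the clocks. Suppose that step $k$ of a walker is a $j$-gap and that $k\le k'\le3n$. Let $A$ be a random variable determined by the coefficients up to time $\fl{S_k}-2^{j/\alpha}$ and by auxiliary variables other than $U_k$ and those of steps $k+1,\dots,k'$ of this walker. Then the law of $(A,X_{k'}-\fl{X_k})$ is $C2^{-j\mu_0}$-close to that of $(A,X^*)$, where $X^*$ is independent of $A$ and has the law under $\Prob$ of the position, after $k'-k$ steps, of a fresh walker with clock $(S_{k+i}-\fl{S_k},\ell_{k+i})_i$.
\end{lemma}
\begin{proof}
Put $t=\fl{S_k}-2^{j/\alpha}$. The lattice point $\fl{X_k}=\fl{X_{k-1}}+\eta_k$ is a variable of the same kind as $A$. Let $\Pi_x(\ba)$ be the law of $X_{k'}-x$ for fixed $\ba$, given $\fl{X_k}=x$. Conditional on $\cF_t$ and on the auxiliary variables permitted for $A$, the law of $X_{k'}-\fl{X_k}$ is $\E[\Pi_x(\ba)\mid\cF_t]$ evaluated at $x=\fl{X_k}$. By \eqref{eq:stat}, the law of $X^*$ is $\E\Pi_x(\ba)$ for every $x\in\Z^d$.

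Except with probability $Cne^{-n^2/C}$, none of the steps is longer than $n$. We may thus assume that $|x|\le kn+2\sqrt d$. Put $R=5n^2$, and let $\ba^R$ equal $\ba$ for $|y|\le R$ and equal $(I,0)$ elsewhere. Applying Lemma~\ref{lem:kernel} step by step shows that $\Pi_x(\ba)$ is $Cne^{-n^2/C}$-close to $\Pi_x(\ba^R)$. The latter depends only on the coefficients in $\{|y|\le R\}\times[\fl{S_k},\infty)$, so
\[
\E\sup_x\bigl\|\E[\Pi_x(\ba^R)\mid\cF_t]-\E\Pi_x(\ba^R)\bigr\|_1\le2\beta(2^{j/\alpha},R)\le C2^{-j\mu_0}.
\]
Since $2^j\le n$, the other errors are no larger.
\end{proof}

Let $T_0<T_1<\cdots$ be consecutive $j$-gaps, allowing $T_0=0$ for a fresh walker. They cut the path into \emph{pieces of level $j$}, with
\[
\tau_i=T_i-T_{i-1},\qquad V_i=\fl{X_{T_i}}-\fl{X_{T_{i-1}}},\qquad D_i=\fl{S_{T_i}}-\fl{S_{T_{i-1}}}.
\]
The corresponding \emph{ideal} displacements $V_i^*$ are independent given the clock, each having the law of $\fl{X^*}$ from Lemma~\ref{lem:decouple} with $k=T_{i-1}$ and $k'=T_i$. By that lemma, if $T_K\le3n$, then conditional on the clock
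\begin{equation}\label{eq:ideal}
\text{the laws of $(V_i)_{i\le K}$ and $(V_i^*)_{i\le K}$ are $CK2^{-j\mu_0}$-close.}
\end{equation}
The following properties are consequences of \eqref{eq:blind}.
\begin{itemize}
\item The triples $(\tau_i,V_i^*,D_i)$ are independent of each other and of the clock before step $T_0$. Each is distributed as the first piece $(\tau^{(j)},V^{(j)},D^{(j)})$ of a fresh walker.
\item The pairs $(\tau_i,V_i^*)$ are independent of the levels $\ell_{T_1},\ell_{T_2},\dots$ of the gaps.
\item Given the clock, $V_i^*$ is the sum of $\eta_{T_i}$ and an independent variable.
\end{itemize}
Since $\tau^{(j)}$ is geometric with mean $1/\lambda_j$, we have $[\tau^{(j)}]_r+[V^{(j)}]_r\le C_r2^j$ for every $r<\infty$. Wald's identity and \eqref{eq:stable} give
\begin{equation}\label{eq:Dtail}
\E\min(1,D^{(j)}/t)\le C2^jt^{-\alpha}\quad\text{for $t\ge1$.}
\end{equation}

We can now define the effective coefficients. Fix $\mu$ with $1<\mu<\min(\mu_0,3/2)$, and put $p=2\mu\in(2,3)$.

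\begin{lemma}\label{lem:effective}
There exist a vector $\bar F$ and a symmetric matrix $\bar\kappa$ such that $Y^{(j)}=V^{(j)}-\tau^{(j)}\bar F$ satisfies
\[
|\E Y^{(j)}|+\bigl|\lambda_j\E[Y^{(j)}\otimes Y^{(j)}]-2\bar\kappa\bigr|\le C2^{j(1-\mu)}
\quad\text{and}\quad[Y^{(j)}]_p\le C2^{j/2}.
\]
\end{lemma}
\begin{proof}
A piece of level $j+1$ consists of $H$ consecutive pieces of level $j$, where $\Prob(H=i)=2^{-i}$ and $\E H=2$. Use \eqref{eq:ideal} with $n=4^j$, noting that $\Prob(\tau^{(j+1)}>n)\le e^{-c2^j}$. It follows that
\begin{equation}\label{eq:renorm}
\text{the laws of $(\tau^{(j+1)},V^{(j+1)})$ and $\sum_{i=1}^H(\tau_i,V_i^*)$ are $C2^{-j\mu_0}$-close,}
\end{equation}
where the summands are independent copies of $(\tau^{(j)},V^{(j)})$, independent of $H$. Both variables in \eqref{eq:renorm} are $O(2^j)$ in every norm $[\cdot]_r$. As $\mu<\mu_0$, H\"older's inequality shows that the expectations of a function bounded by $C|\cdot|^a$, where $0\le a\le3$, differ by at most $C2^{j(a-\mu)}$.

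Taking $a=1$ gives $|\lambda_{j+1}\E V^{(j+1)}-\lambda_j\E V^{(j)}|\le C2^{-j\mu}$. Hence $\lambda_j\E V^{(j)}$ has a limit $\bar F$, and $|\E Y^{(j)}|\le C2^{j(1-\mu)}$. Taking $a=2$ then gives
\[
\E[Y^{(j+1)}\otimes Y^{(j+1)}]=2\,\E[Y^{(j)}\otimes Y^{(j)}]+O(2^{j(2-\mu)}).
\]
After multiplication by $\lambda_{j+1}$ the errors are summable, because $\mu>1$. This defines $\bar\kappa$ and proves the first estimate. In particular, $[Y^{(j)}]_2\le C2^{j/2}$.

For real $x$ and $y$, Taylor's formula and the subadditivity of $|\cdot|^{p-2}$ give
\[
|x+y|^p\le|x|^p+p|x|^{p-2}xy+C|x|^{p-2}y^2+|y|^p.
\]
By induction, independent copies $\xi_i$ of a centred real variable $\xi$ satisfy
\[
\E\Bigl|\sum_{i=1}^h\xi_i\Bigr|^p\le h[\xi]_p^p+Ch^{p/2}[\xi]_2^p.
\]
Apply this to a centred component of $Y^{(j)}$ and use \eqref{eq:renorm} with $a=p$, observing that $p-\mu=p/2$. For each component we obtain $[Y^{(j+1)}]_p\le2^{1/p}[Y^{(j)}]_p+C2^{j/2}$. Since $2^{1/p}<2^{1/2}$, the second estimate follows.
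\end{proof}

\begin{lemma}\label{lem:positive}
The matrix $\bar\kappa$ satisfies $\bar\kappa\ge cI$.
\end{lemma}
\begin{proof}
For a unit vector $e$ and real $\xi$, let $h_j(\xi)=1-|\E\exp(i\xi e\cdot Y^{(j)})|$. Because $Y^{(j)}$ has an independent summand that is uniform on $\{0,1\}^d$, we have $h_j(1)\ge c_*$ for some $c_*\in(0,1]$ depending only on $d$. Writing $h_j(\xi)=\min_\theta\E[1-\cos(\xi e\cdot Y^{(j)}-\theta)]$, we see that
\[
h_j(2\xi)\le4h_j(\xi)\quad\text{and}\quad h_j(\xi)\le\tfrac12\xi^2\,\E(e\cdot Y^{(j)})^2.
\]
Also, \eqref{eq:renorm} implies $h_{j+1}\ge2h_j/(1+h_j)-C2^{-j\mu}$. For $j\ge j_0$, the numbers $y_j=h_j(2^{j_0-j})$ therefore satisfy
\[
y_{j_0}\ge c_*,\qquad y_{j+1}\ge\tfrac12y_j(1-y_j/4)-C2^{-j\mu}.
\]
The right-hand side is increasing in $y_j\le1$. The solution of the corresponding recurrence with initial value $c_*$ is at most $c_*2^{j_0-j}$, and comparison with it gives
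\[
2^{j-j_0}y_j\ge c_*-\sum_{i\ge j_0}\bigl(\tfrac14c_*^22^{j_0-i}+C2^{i+1-j_0-i\mu}\bigr)\ge\frac{c_*}{2}-C2^{-j_0\mu}.
\]
Fix $j_0$ so large that the last expression is at least $c_*/4$. Then $\E(e\cdot Y^{(j)})^2\ge c_*2^{j-j_0-1}$ for all $j\ge j_0$, and the result follows from Lemma~\ref{lem:effective}.
\end{proof}

\section{The local limit}\label{sec:local}

In this section the walker starts at a fixed point $z_0=(x_0,t_0)\in[0,1)^{d+1}$, and $\nu_k=\delta_{z_0}Q^k$ is the law of $Z_k$ for fixed $\ba$. Let $G_s$ be the Gaussian density with mean $s\bar F$ and covariance $2s\bar\kappa$. Let $\bar Q^N$ denote convolution on $\R^{d+1}$ with the product of $G_N$ and the law of the subordinator at time $N$. These kernels act on measures from the right, as contractions in $\|\cdot\|_1$.

Our estimates are trivial for bounded $n$, so we assume that $n$ is large. An event is \emph{likely} if its probability is at least $1-Cn^{-c}$. The first lemma compares $Q^N$ with $\bar Q^N$ after smoothing on the macroscopic scale.

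\begin{lemma}\label{lem:coarse}
If $N\ge n^{1/(300d)}$ and $k+N\le n$, then $\E\|\nu_k(Q^N-\bar Q^N)\bar Q^N\|_1\le Cn^{-c}$.
\end{lemma}
\begin{proof}
For $\zeta=(\xi,\zeta_0)\in\R^d\times\R$, put
\begin{gather*}
\Delta=\Bigl(\frac{X_{k+N}-X_k-N\bar F}{N^{1/2}},\ \frac{S_{k+N}-S_k}{N^{1/\alpha}}\Bigr),\\
\chi(\zeta)=\E[e^{i\zeta\cdot\Delta}\mid\ba,Z_k],\qquad\bar\chi(\zeta)=\exp\bigl(-\xi\cdot\bar\kappa\xi-(-i\zeta_0)^\alpha\bigr).
\end{gather*}
We write $\approx$ for equality up to an error of at most $C(1+|\zeta|)^4n^{-c}$, and will show that $\E|\chi-\bar\chi|^2\approx0$.

Fix $a$ with $1/(1+\mu)<a<1/2$, choose $j$ so that $2^j\le N^a<2^{j+1}$, and put $K=\fl{\lambda_jN}$. Since $a>2/5$, Lemma~\ref{lem:decouple} applies. Since $a(1+\mu)>1$ and $a\mu>1/2$, we have
\begin{equation}\label{eq:small}
K2^{-j\mu}+KN^{-1/2}|\E Y^{(j)}|\le Cn^{-c}.
\end{equation}
Let $T_0$ be the first $j$-gap after step $k$, put $Y_i=V_i-\tau_i\bar F$, and define
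\[
\Delta^\sharp=\sum_{i=1}^K\bigl(N^{-1/2}Y_i,\ N^{-1/\alpha}D_i\bigr).
\]
Replacing $V_i$ by $V_i^*$ defines $Y_i^*$ and $\Delta^*$.

\emph{Step 1: it is likely that $|\Delta-\Delta^\sharp|\le Cn^{-c}$.} Put $K_1=\lceil K^{3/4}\rceil$. The variable $T_i-k$ is a sum of $i+1$ independent geometric variables. By Chebyshev's inequality, it is likely that
\[
T_{K-K_1}\le k+N<T_{K+K_1}\le k+2N\quad\text{and}\quad|T_K-k-N|\le NK^{-1/4}.
\]
It is also likely that $T_0-k$ and all $\tau_i$ with $i\le K+K_1$ are at most $N^a\log^2N$, and that no step in this range is longer than $\log N$. The incomplete pieces at the two ends then contribute $O(N^{a-1/2}\log^3N)$ to the spatial component of $\Delta$.

The rest of the spatial difference is $N^{-1/2}$ times a sum of at most $K_1$ consecutive terms $Y_i$ adjacent to the index $K$. By \eqref{eq:ideal} and \eqref{eq:small} we may replace them by the $Y_i^*$. Doob's inequality and Lemma~\ref{lem:effective} bound the expected maximum of such sums by $C(K_12^j)^{1/2}+K_1|\E Y^{(j)}|\le CN^{1/2}n^{-c}$.

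Finally, $\sum_{i\le K}D_i$ differs from $S_{k+N}-S_k$ by at most $1$ plus the increments of $S$ over two fixed ranges of $O(NK^{-1/4})$ steps. By \eqref{eq:stable}, these increments are likely to be at most $N^{1/\alpha}K^{-1/8}$.

\emph{Step 2: one walker.} Step 1 and \eqref{eq:ideal} give $\E\chi\approx\E e^{i\zeta\cdot\Delta^*}=(\E\phi_1\phi_2)^K$, where
\[
\phi_1=\exp(iN^{-1/2}\xi\cdot Y^{(j)}),\qquad\phi_2=\exp(iN^{-1/\alpha}\zeta_0D^{(j)}).
\]
Let $p'<2$ be the exponent conjugate to $p$. By Lemma~\ref{lem:effective} and \eqref{eq:Dtail},
\[
|\E\phi_1\phi_2-\E\phi_1\E\phi_2|\le2[\phi_1-1]_p[\phi_2-1]_{p'}\le C(1+|\zeta|)^2K^{-1/2-1/p'},
\]
so $(\E\phi_1\phi_2)^K\approx(\E\phi_1)^K(\E\phi_2)^K$. Taylor expansion, Lemma~\ref{lem:effective} and \eqref{eq:small} give
\[
\E\phi_1=1-K^{-1}\xi\cdot\bar\kappa\xi+O\bigl((1+|\xi|)^3K^{-1}n^{-c}\bigr),
\]
and hence $(\E\phi_1)^K\approx e^{-\xi\cdot\bar\kappa\xi}$. The time component of $\Delta$ has exactly the stable law, so Step 1 shows that $(\E\phi_2)^K\approx e^{-(-i\zeta_0)^\alpha}$. Therefore $\E\chi\approx\E e^{i\zeta\cdot\Delta^*}\approx\bar\chi$.

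\emph{Step 3: two walkers.} Let a second walker, marked by primes, branch from the first at step $k$. Then $\E|\chi|^2=\E e^{i\zeta\cdot(\Delta-\Delta')}$. Write $t_i=S_{T_{i-1}}$ for the starting time of piece $i$, and put $L=2^{j/\alpha}K^b$, where $0<b<1/2$ is so small that $1+b<(1-2b)/\alpha$. This choice is possible because $\alpha<1$. Call piece $i$ of the first walker \emph{good} if
\[
D_i\le L\quad\text{and}\quad|t_i-t'_{i'}|>4L\ \text{ for all $i'\le K$,}
\]
and \emph{bad} otherwise. Classify the pieces of the second walker in the same way. The classification depends only on the clocks.

By \eqref{eq:Dtail}, $\Prob(D_i>L)\le CK^{-\alpha b}$. Suppose that $i\ge K^{1-b}$, and choose $h$ with $2^h\le K^{1-2b}<2^{h+1}$. Except with probability $e^{-K^b}$, one of the gaps $T_0,\dots,T_{i-1}$ has level at least $j+h$. Condition on the second clock, and on all levels, fractional parts and integer increments of the first clock except the variable $J$ of the first such gap. Then $\fl{t_i}$ is uniform on at least $2^{(j+h)/\alpha}$ consecutive integers. The second condition for a good piece thus fails with probability at most
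\[
e^{-K^b}+CKL2^{-(j+h)/\alpha}\le e^{-K^b}+CK^{1+b-(1-2b)/\alpha}.
\]
It follows that the expected number of bad pieces is at most $CK^{1-c}$.

Define $\hat\Delta$ and $\hat\Delta^*$ from $\Delta^\sharp$ and $\Delta^*$ by replacing the displacement of each bad piece with the conditional mean of $Y_i^*$ given the clocks. By conditional independence and H\"older's inequality,
\[
\E|\Delta^*-\hat\Delta^*|^2\le\frac1N\sum_{i=1}^K[Y^{(j)}]_p^2\,\Prob(\text{piece $i$ is bad})^{1-2/p}\le Cn^{-c}.
\]
By \eqref{eq:ideal}, it is then also likely that $|\Delta^\sharp-\hat\Delta|\le Cn^{-c}$. The same statements hold for the second walker.

Now condition on the clocks, and list the good pieces of both walkers in the order of their starting times. Consider one that starts at time $t$. Every earlier good piece of the other walker ends before $\fl t-2^{j/\alpha}$, and the earlier pieces of the same walker use the coefficients only up to that time. Lemma~\ref{lem:decouple} therefore applies, with $A$ the list of displacements of all earlier good pieces. After at most $2K$ applications, we conclude that $(\hat\Delta,\hat\Delta')$ is $Cn^{-c}$-close in law to the pair formed from ideal pieces that are all independent given the clocks. For these ideal pieces $\Delta^*$ and $\Delta'^*$ are independent, since the clocks are independent given $S_k$ and neither variable depends on $S_k$. Hence
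\[
\E|\chi|^2\approx|\E e^{i\zeta\cdot\Delta^*}|^2\approx|\bar\chi|^2,
\]
and together with Step 2 this proves that $\E|\chi-\bar\chi|^2\approx0$.

\emph{Step 4: inversion.} After centring and scaling, the measure $\delta_{Z_k}(Q^N-\bar Q^N)\bar Q^N$ is the difference of probability densities $f_1$ and $f_2$ with Fourier transforms $\chi\bar\chi$ and $\bar\chi^2$. Lemma~\ref{lem:positive} gives $|\bar\chi|\le\exp(-c|\xi|^2-c|\zeta_0|^\alpha)$, so $\E\|f_1-f_2\|_\infty\le Cn^{-c}$. The mass of $f_2$ outside the ball of radius $M\ge1$ is at most $CM^{-\alpha}$, and thus
\[
\|f_1-f_2\|_1=2\int(f_2-f_1)_+\le CM^{d+1}\|f_1-f_2\|_\infty+CM^{-\alpha}.
\]
Taking $M$ to be a small power of $n$ completes the proof.
\end{proof}

By using blocks of decreasing length, we can reduce the amount of smoothing.

\begin{lemma}\label{lem:meso}
If $2n^{1/(300d)}\le m\le k\le n$, then $\E\|\nu_k\bar Q^m-\delta_{z_0}\bar Q^{k+m}\|_1\le Cn^{-c}$.
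\end{lemma}
\begin{proof}
Divide the $k$ steps into consecutive blocks as follows. As long as more than $m$ steps remain, take half of them, rounded up; then take all that remain. This gives $O(\log n)$ blocks $(k_{i-1},k_i]$, whose lengths $N_i$ satisfy $m/2\le N_i\le m+k-k_i$. Since
\[
\nu_k\bar Q^m-\delta_{z_0}\bar Q^{k+m}=\sum_i\nu_{k_{i-1}}(Q^{N_i}-\bar Q^{N_i})\bar Q^{m+k-k_i},
\]
we may apply Lemma~\ref{lem:coarse} to each term.
\end{proof}

To remove the smoothing altogether, we study the last steps. For fixed $\ba$, let $q^N(z,\cdot)$ be the density of the position after $N$ steps from $z=(x,t)$.

\begin{lemma}\label{lem:conditional}
For each large $N$ there is a deterministic probability density $\pi_N$ on $\R^d$ such that
\[
\|\pi_N-\pi_N(\cdot-e)\|_1\le C|e|N^{-1/8}\ \text{ for $e\in\Z^d$,}\qquad\int|y|\,\pi_N(y)\,dy\le CN,
\]
and such that $\Phi_N=\sum_{e\in\Z^d}\pi_N(\cdot-e)$ lies between $C^{-1}$ and $C$. If $N\ge n^{1/(20d)}$ and $k+N\le n$, then
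\begin{equation}\label{eq:conditional}
\E\int\bigl\|\E[q^N(z,\cdot)\mid\cF_t]-\pi_N(\cdot-\fl x)\bigr\|_1\,\nu_k(dz)\le Cn^{-c}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi_N^0$ be the density under $\Prob$ of $X_N$ for a fresh walker. Choose $j$ with $2^j\le N^{1/2}<2^{j+1}$ and put $K=\fl{N^{1/4}}$. Except with probability $CN^{-1/4}$, there are $K$ $j$-gaps among the first $N$ steps. Apply Lemma~\ref{lem:decouple}, with $n=N$, at the first $K$ of them, taking $k'=N$ at the last one. Up to an error $CN^{-1/4}$, the law of $X_N$ is then a convolution, one factor of which is the law of $\eta_{T_1}+\dots+\eta_{T_K}$. A unit shift changes this binomial law by $O(K^{-1/2})$. Thus $\pi_N^0$ satisfies the first estimate. The bounds for its first moment and its periodization follow from \eqref{eq:Aronson}.

Next choose $j$ with $2^j\le N^{1/16}<2^{j+1}$, and let $k+T$ be the first $j$-gap after step $k$. The geometric variable $T$ is independent of $(\ba,Z_k)$, and it is likely that $T\le N/2$. Define $\pi_N=\E[\pi_{N-T}^0\mid T\le N/2]$, which inherits the three properties just proved.

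Let $A_0$ consist of $Z_k$ and the coefficients up to time $S_k$, and put $e=\fl{X_{k+T}}-\fl{X_k}$. Apply Lemma~\ref{lem:decouple} at step $k+T$ with $A=(A_0,e)$, and average over the clock after the gap. Up to an error $Cn^{-c}$ in the joint law, $X_{k+N}-\fl{X_{k+T}}$ has density $\pi_{N-T}^0$ conditional on $(A_0,e,T)$. Since $\E|e|\le CN^{1/16}$, a shift by $e$ costs at most $CN^{1/16-1/8}$. Hence $(A_0,X_{k+N}-\fl{X_k})$ is $Cn^{-c}$-close in law to a pair of independent variables, of which the first is $A_0$ and the second has density $\pi_N$.

The conditional law of $X_k$ given $\ba$ and $S_k=t$ is $\cF_t$-measurable. The conditional density of $X_{k+N}$ given $A_0$ is therefore $\E[q^N(z,\cdot)\mid\cF_t]$ evaluated at $z=Z_k$, and \eqref{eq:conditional} follows.
\end{proof}

An average over the final time now gives convergence of the density itself.

\begin{theorem}\label{thm:local}
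Assume \eqref{eq:ell}--\eqref{eq:mix}. There is a deterministic $\Z^d$-periodic function $\Phi$ of mean one, with $C^{-1}\le\Phi\le C$, such that
\[
\E\biggl\|\int f(t)\,\nu_n(\cdot,t)\,dt-\sE f(S_n)\,\Phi\,G_n(\cdot-x_0)\biggr\|_1\le Cn^{-c}\bigl(\|f\|_\infty+n^{1/\alpha}\|f'\|_\infty\bigr)
\]
for all $n\ge1$, all starting points $z_0\in\R^{d+1}$ and all bounded Lipschitz functions $f:\R\to\R$. If the law of $\ba$ is invariant under all spatial translations, then $\Phi\equiv1$.
\end{theorem}
\begin{proof}
By \eqref{eq:stat} we may keep $z_0\in[0,1)^{d+1}$, and we normalize $f$ so that the last factor equals $1$. Let $N$ be any integer between $\frac14n^{1/(16d)}$ and $n^{1/(16d)}$, and put
\[
k=n-N,\qquad m=\lceil N^{1/16}\rceil,\qquad L=n^{1/(2\alpha)},\qquad\bar\nu=\delta_{z_0}\bar Q^{k+m}.
\]
By \eqref{eq:stable}, replacing $f(S_n)$ with $f(S_k)$ costs at most $CN/n$. It therefore suffices to study $\int f(t)\,q^N(z,\cdot)\,\nu_k(dz)$. Let $\tilde q(z,y)$ be the part of $q^N(z,y)$ that comes from paths with $|y-x|\le N^2$ and with duration at most $L$. Then $\tilde q\le C$, the omitted mass is at most $C(N^{-1}+NL^{-\alpha})\le Cn^{-c}$, and $\tilde q(z,y)$ is $\cF_{t+L}$-measurable.

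\emph{The fluctuation.} Define
\[
M_i(y)=\int_{iL\le t<(i+1)L}f(t)\bigl(\tilde q(z,y)-\E[\tilde q(z,y)\mid\cF_t]\bigr)\,\nu_k(dz).
\]
This variable is $\cF_{(i+2)L}$-measurable. Because the density $\nu_k(\cdot,t)$ is $\cF_t$-measurable, we also have $\E[M_i(y)\mid\cF_{iL}]=0$. The terms with even $i$, and those with odd $i$, are thus martingale differences, and the inequality of Davis~\cite{Da} gives
\begin{equation}\label{eq:Davis}
\E\Bigl|\sum_iM_i(y)\Bigr|\le C\,\E\Bigl(\sum_iM_i(y)^2\Bigr)^{1/2}.
\end{equation}

Tile $\R^{d+1}$ by cells $\cR$, each the product of a cube of side $N^2$ and an interval $[iL,(i+1)L)$. Let $\cR^*$ be the union of $\cR$ and its neighbours. The kernel $\bar Q^m$ sends each point of $\cR$ into $\cR^*$ with probability at least $1/2$, so
\[
\nu_k(\cR)\le2\bar\nu(\cR^*)+2|\nu_k\bar Q^m-\bar\nu|(\cR^*).
\]
By Lemma~\ref{lem:meso}, we can write $\nu_k=\nu'+\nu''$ with non-negative measures such that $\nu'(\cR)\le2\bar\nu(\cR^*)$ for every cell and $\E\|\nu''\|_1\le Cn^{-c}$. Accordingly $|M_i|\le M_i'+M_i''$, where $M_i'$ and $M_i''$ are the integrals of $\tilde q+\E[\tilde q\mid\cF_t]$ over the $i$th time interval with respect to $\nu'$ and $\nu''$. Clearly $\|\sum_iM_i''\|_1\le2\|\nu''\|_1$. Since $\bar\nu$ is a product measure,
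\[
M_i'(y)\le C\varpi_i\int_{|x-y|\le CN^2}G_{k+m}(x-x_0)\,dx,
\]
where $\varpi_i$ is the probability of $[(i-1)L,(i+2)L)$ under the time marginal of $\bar\nu$. We have $\sum_i\varpi_i\le3$ and, as $\psi$ is bounded, $\varpi_i\le CLn^{-1/\alpha}$. Integrating \eqref{eq:Davis} in $y$ therefore gives
\[
\E\Bigl\|\sum_iM_i\Bigr\|_1\le CN^{2d}(Ln^{-1/\alpha})^{1/2}+Cn^{-c}\le Cn^{-1/8}+Cn^{-c}.
\]

\emph{The conditional mean.} By the last estimate and \eqref{eq:conditional}, it remains to consider
\[
\int f(t)\,\pi_N(\cdot-\fl x)\,\nu_k(dz).
\]
Moving $z$ by the kernel $\bar Q^m$ changes the integrand, in the $L_1$ norm and on average, by at most $C(mN^{-1/8}+m/n)\le Cn^{-c}$. We may thus replace $\nu_k$ by $\nu_k\bar Q^m$ and then, by Lemma~\ref{lem:meso}, by $\bar\nu$. The result is
\[
\sE f(S_{k+m})\sum_{e\in\Z^d}g_e\,\pi_N(\cdot-e),
\]
where $g_e$ is the integral of $g=G_{k+m}(\cdot-x_0)$ over $e+[0,1)^d$. Since $\sum_e|\nabla g(e+y)|\le Cn^{-1/2}$ uniformly in $y$,
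\[
\Bigl\|\sum_eg_e\,\pi_N(\cdot-e)-\Phi_Ng\Bigr\|_1\le\int\pi_N(y)\sum_e|g_e-g(e+y)|\,dy\le CNn^{-1/2}.
\]
Changing $k+m$ to $n$ causes an error of the same order. This proves the required estimate with $\Phi_N$ in place of $\Phi$.

\emph{The periodic factor.} The periodization of $G_n$ lies between $C^{-1}$ and $C$. Take $f=1$ and compare two values $N\le N'\le2N$ that are admissible for the same $n$. We obtain $\|\Phi_N-\Phi_{N'}\|_{L_1([0,1)^d)}\le CN^{-c}$. Hence $\Phi_N$ converges at this rate to a function $\Phi$ with the stated properties, and we may replace $\Phi_N$ by $\Phi$.

Finally, suppose that the law of $\ba$ is invariant under the spatial translation by $h$. Moving the starting point by $h$ then translates $\E\nu_n$ by $h$. It follows that $\|(\Phi-\Phi(\cdot-h))\,G_n(\cdot-x_0-h)\|_1\to0$, so $\Phi=\Phi(\cdot-h)$. If this holds for all $h$, then $\Phi\equiv1$.
\end{proof}

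\section{The homogenized solution}\label{sec:limit}

We return to the differential equation, with $\bar F$ and $\bar\kappa$ from Lemma~\ref{lem:effective} and $\Phi$ from Theorem~\ref{thm:local}.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ and assume \eqref{eq:ell}--\eqref{eq:mix}. Then $\bar\kappa$ is positive definite, and there are constants $\delta>0$ and $C$ such that, for every $u_0\in L_1\cap L_2$, the weak solutions of \eqref{eq:FP} and \eqref{eq:hom} satisfy
\[
\E\,\sup_{t\ge1}\,t^\delta\,\|u(t)-\Phi\bar u(t)\|_1\le C\|u_0\|_1.
\]
In particular, $\|u(t)-\Phi\bar u(t)\|_1=O(t^{-\delta})$ almost surely. If the law of $\ba$ is invariant under all spatial translations, then $\Phi\equiv1$.
\end{theorem}
\begin{proof}
The assertions about $\bar\kappa$ and $\Phi$ have already been proved. Assume that $\|u_0\|_1=1$. For $s\ge2$ write $s=s'+n$, with $1\le s'<2$ and $n$ an integer. Since $S$ has independent increments,
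\[
\sE[f(S_s)\rho_s]=\sE\int\rho_{s'}(x)\biggl(\int f(t)\,\nu_n^{(x,S_{s'})}(\cdot,t)\,dt\biggr)dx,
\]
where the superscript shows the starting point. By \eqref{eq:Aronson}, $|\rho_{s'}|$ is bounded by the deterministic function $Ce^{-|\cdot|^2/C}*|u_0|$, and $\|G_n*\rho_{s'}-G_s*u_0\|_1\le Cs^{-1/2}$. As $S_{s'}$ is independent of $\ba$, Theorem~\ref{thm:local} yields
\begin{equation}\label{eq:rhos}
\E\bigl\|\sE[f(S_s)\rho_s]-\sE f(S_s)\,\Phi\,(G_s*u_0)\bigr\|_1\le Cs^{-c}\bigl(\|f\|_\infty+s^{1/\alpha}\|f'\|_\infty\bigr).
\end{equation}

Formula \eqref{eq:rep} holds for $\bar u$ with $G_s*u_0$ in place of $\rho_s$. Let $0<\epsilon<1/4$, and make two truncations in both formulas. First, restrict $s$ to $[\epsilon t^\alpha,t^\alpha/\epsilon]$. The omitted mass is the probability that $\Theta_t$ lies outside this interval, which is $O(\epsilon)$ by \eqref{eq:stable}. Second, replace $\omega_{1-\alpha}(t-t')$ by $f(t')$, its product with a piecewise-linear cutoff that equals $1$ for $t'\le(1-2\epsilon)t$ and $0$ for $t'\ge(1-\epsilon)t$. The omitted mass is at most
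\[
\int_{(1-2\epsilon)t}^t\omega_{1-\alpha}(t-t')\,\omega_\alpha(t')\,dt'\le C\epsilon^{1-\alpha}.
\]
In the retained range of $s$ we have $\|f\|_\infty+s^{1/\alpha}\|f'\|_\infty\le C\epsilon^{-C}t^{-\alpha}$. If $\epsilon t^\alpha\ge2$, integration of \eqref{eq:rhos} therefore gives
\[
\E\|u(t)-\Phi\bar u(t)\|_1\le C\epsilon^{1-\alpha}+C\epsilon^{-C}t^{-c}.
\]
Taking $\epsilon$ to be a small negative power of $t$, we obtain the bound $Ct^{-\delta_1}$ for some $\delta_1>0$ and all $t\ge1$.

Put $t_i=i^{4/\delta_1}$ and $\delta=(1-\alpha)\delta_1/4$. Then
\[
\sum_{i\ge1}t_i^\delta\,\E\|u(t_i)-\Phi\bar u(t_i)\|_1\le C.
\]
By Lemma~\ref{lem:rep}, the oscillations of $u$ and $\bar u$ on $[t_i,t_{i+1}]$ are at most $Ci^{-(1-\alpha)}=Ct_i^{-\delta}$ in $L_1$. The theorem follows.
\end{proof}

\begin{remark}
The constants do not depend on $u_0$, so the result can be stated in the usual scaling of homogenization. Let $u^\epsilon$ solve \eqref{eq:FP} with the coefficients $\kappa(x/\epsilon,t/\epsilon^{2/\alpha})$ and $\epsilon^{-1}F(x/\epsilon,t/\epsilon^{2/\alpha})$, and let $\bar u^\epsilon$ solve \eqref{eq:hom} with $\bar\kappa$ and $\epsilon^{-1}\bar F$. Then, for $t_*\ge\epsilon^{2/\alpha}$,
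\[
\E\sup_{t\ge t_*}\|u^\epsilon(t)-\Phi(\cdot/\epsilon)\,\bar u^\epsilon(t)\|_1\le Ct_*^{-\delta}\epsilon^{2\delta/\alpha}\|u_0\|_1.
\]
We have not determined the best value of $\delta$.
\end{remark}

The next result confirms the scaling relation predicted by Heinsalu et al.~\cite{H09}.

\begin{theorem}\label{thm:moments}
Under the assumptions of Theorem~\ref{thm:main}, let $u_0$ be a bounded probability density with compact support, and put $\bar x(t)=\int x\,u(x,t)\,dx$. Then, almost surely, $t^{-\alpha}\bar x(t)\to\bar F/\Gamma(1+\alpha)$. If $\bar F\ne0$, then also
\[
\frac{1}{|\bar x(t)|^2}\int|x-\bar x(t)|^2\,u(x,t)\,dx\longrightarrow\frac{2\,\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)}-1.
\]
\end{theorem}
\begin{proof}
We have $\bar u(t)=\sE\,G_{\Theta_t}*u_0$, and $\Theta_t$ has the law of $t^\alpha\Theta_1$. Under the density $\bar u(t)$, the variable $t^{-\alpha}x$ therefore converges in law to $\Theta_1\bar F$. The same formula shows that $\|\bar u(t)-\bar u(\cdot+h,t)\|_1\to0$, uniformly for bounded $h$. Multiplication by the mean-one periodic function $\Phi$ thus leaves the limit law unchanged. By Theorem~\ref{thm:main}, the same limit holds almost surely under $u(t)$.

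Applying \eqref{eq:Aronson} on successive unit intervals bounds the fourth moment of $\rho_s$ by a constant times $(1+s)^4$. Hence the fourth moment of $u(t)$ is $O(t^{4\alpha})$. The first two moments of $t^{-\alpha}x$ therefore converge, and \eqref{eq:stable} gives their limits.
\end{proof}

Finally, we show that the mixing exponent cannot be lowered when $\sigma=0$.

\begin{theorem}\label{thm:sharp}
For each $\alpha\in(0,1)$ there is a bounded stationary force $F=F(t)$, with $\beta(r,R)\le Cr^{-\alpha}$, that has the following property. If $\kappa=I$ and $u_0$ is a bounded, even probability density, then $\|u(t)-\Phi\bar u(t)\|_1$ does not tend to zero in probability for any choice of a constant vector $\bar F$, a constant positive-definite matrix $\bar\kappa$ and a bounded function $\Phi(x)$.
\end{theorem}
\begin{proof}
Take a Poisson process of intervals $[t,t+l]$ with intensity $l^{-2-\alpha}\,dt\,dl$ on $\R\times[1,\infty)$, and attach independent symmetric signs to the intervals. Each time lies in finitely many of them. Let $F(t)$ be the first coordinate vector $e_1$ multiplied by the sign of the longest interval containing $t$, and let $F(t)=0$ if there is no such interval. For $r\ge1$, the expected number of intervals that contain both $-r$ and $0$ is $r^{-\alpha}/(\alpha(1+\alpha))$. Deleting these intervals makes the past and the future independent, so $\beta(r,R)\le Cr^{-\alpha}$.

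Let $\varrho(r)$ be the probability that $0$ and $r$ have the same longest covering interval. This event occurs if exactly one interval longer than $r$ meets $\{0,r\}$, and it contains both points. The expected number of intervals longer than $r$ that meet $\{0,r\}$ is at most $2/\alpha$, so $\varrho(r)\ge cr^{-\alpha}$ for $r\ge1$.

For an interval $E$ of the process, let $\ell_E(s',s)$ be the measure of the set of $s''\in[s',s]$ for which $E$ is the longest interval containing $S_{s''}$. Put $\Sigma(s',s)=\sum_E\ell_E(s',s)^2$, which is superadditive. For fixed $m$, the sequence $\Sigma(im,(i+1)m)$ is bounded and stationary. Its covariances tend to zero. Indeed, given $S$, distant terms are asymptotically independent by the deletion argument above, and their conditional means depend on disjoint increments of $S$. The ergodic theorem therefore gives, almost surely,
\[
\liminf_{s\to\infty}\frac{\Sigma(0,s)}{s}\ge\frac{\E\Sigma(0,m)}{m}=2\int_0^m\Bigl(1-\frac sm\Bigr)\E\varrho(S_s)\,ds.
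\]
By \eqref{eq:stable}, the right-hand side tends to $2\int_0^\infty\varrho(r)\omega_\alpha(r)\,dr=\infty$ as $m\to\infty$. Hence $t^{-\alpha}\Sigma(0,\Theta_t)\to\infty$ in probability.

By \eqref{eq:rep}, $\E u(t)$ is the density of
\[
X(t)=X_0+\sqrt2\,W_{\Theta_t}+e_1\sum_E\pm\,\ell_E(0,\Theta_t),
\]
where $X_0$ has density $u_0$ and $W$ is a Brownian motion, both independent of everything else. Condition on $S$ and on the intervals, but not on their signs. The Paley--Zygmund inequality and the symmetry of the first two terms show that $|X(t)|\ge\frac12\Sigma(0,\Theta_t)^{1/2}$ with probability at least $3/32$. Thus $t^{-\alpha/2}X(t)$ is not tight as $t\to\infty$.

Suppose now that $\|u(t)-\Phi\bar u(t)\|_1\to0$ in probability, so that $\|\E u(t)-\Phi\bar u(t)\|_1\to0$. If $\bar F\ne0$, then $\Prob(X(t)\cdot\bar F\le0)\to0$, which contradicts the symmetry of $X(t)$. If $\bar F=0$, then $t^{-\alpha/2}X(t)$ is tight as $t\to\infty$, which is again a contradiction.
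\end{proof}

\begin{remark}
Theorem~\ref{thm:main} fails for $\alpha=1$ even with a finite range of dependence. Let $\kappa=I$ and $F(t)=\pm e_1$, with independent signs on the intervals $[i,i+1)$. Then $u(t)$ is the solution of the heat equation translated by $\int_0^tF$. This random translation has the same order $t^{1/2}$ as the width of the solution, so no deterministic function approximates $u(t)$ in $L_1$. For $\alpha<1$ the same force is averaged out, because two independent particles are rarely mobile at the same time. This is the mechanism behind Step~3 in the proof of Lemma~\ref{lem:coarse}.
\end{remark}

\end{document}
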